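\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem, geometry, tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Str}{\mathbb{S}}
\newcommand{\qedex}{\hfill$\lozenge$}

\title[Conley-Morse persistence barcode from flags]
{Conley-Morse persistence barcode from flags:\\
an elementary proof of the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

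\begin{abstract}
The Conley-Morse persistence barcode records how Conley indices evolve in a parameterized combinatorial dynamical system.
It is defined through a theorem of Dey, Lipi\'nski and Soriano-Trigueros, which states that a certain persistence module over a poset is a direct sum of string modules in a unique way.
Their proof rests on the classification of modules over gentle algebras.
We prove the theorem, over any field, using only bases of finite-dimensional vector spaces.
Existence follows from one induction, in which flags are passed backward in time and bases are then chosen forward in time.
Uniqueness follows from a dimension count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a dynamical system depends on a parameter, its isolated invariant sets can split and merge, and the generators of their Conley indices~\cite{Conley} are redistributed among the pieces.
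For combinatorial multivector fields~\cite{Mrozek,LKMW}, Dey, Lipi\'nski and Soriano-Trigueros~\cite{DLS} organize these events into a \emph{transition diagram} of index pairs.
Its homology is the \emph{Conley-Morse persistence module}.
Their main result~\cite[Theorem~7.4]{DLS} says that this module decomposes uniquely into string modules.
The strings form the \emph{Conley-Morse persistence barcode}.

The proof in~\cite{DLS} shows that the underlying bound quiver is gentle, applies the Butler--Ringel classification of indecomposables into strings and bands~\cite{BR}, and then excludes bands.
Nearly all of the difficulty lies in the classification.
The subsequent work of Dey, Haas and Lipi\'nski~\cite{DHL} simplifies the computation of the barcode and takes the decomposition from~\cite{DLS} as its starting point.

In this paper we give a direct proof.
It needs no path algebras, bands or classification, and it uses neither Gabriel's theorem nor the Krull--Schmidt theorem.
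The point is to prove slightly more than is asked: the decomposition can be made compatible with \emph{arbitrary} complete flags prescribed at the final time.
This statement passes from one time step to the next by a three-case rule for choosing a basis vector (Lemma~\ref{lem:extension}).

Several ingredients have a long history.
Transporting subspaces by images and preimages, and placing the images below the preimages as we do in~\eqref{eq:chain}, comes from the functorial filtration method of Gelfand and Ponomarev~\cite{GP} and Ringel~\cite{Ringel75}, which also underlies~\cite{BR}.
The arguments closest to ours concern zigzag modules, the case of one node per time step.
They are the proof by right filtrations of Carlsson and de Silva~\cite{CdS} and the matrix factorizations of Carlsson, Dwaraknath and Nelson~\cite{CDN}.
Other elementary treatments of that case are~\cite{Ringel13,GUK}.
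Our matching bases are the analogue of the barcode bases of~\cite{JNT}, Lemma~\ref{lem:extension} is a relative of the normal form of a filtered complex~\cite{Barannikov}, and the number used for uniqueness is a form of the generalized rank of~\cite{KM}.
Our contribution is the induction on prescribed flags for the branching diagram, which replaces the words and functors of the general method.

Section~\ref{sec:ideas} explains the idea on a small example.
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:diagram} recalls the transition diagram.
Section~\ref{sec:barcode} proves the theorem and derives the basic properties of the barcode.
We close with a short discussion in Section~\ref{sec:discussion}.

\section{Motivation and Main Ideas}\label{sec:ideas}

To decompose a module into strings, we look for bases in which every map matches basis vectors with basis vectors or kills them.
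The obstacle is that a choice made at one time may be unsuitable later.

\begin{example}\label{ex:merge-split}
Consider a merge followed by a split, with time running to the right:
\[
\begin{tikzcd}[row sep=tiny, column sep=large]
\MM(c)=k & & \MM(c')=k\\
& \MM(b)=k^2 \arrow[lu, "j"'] \arrow[ru, "j'"] & \\
\MM(a)=k \arrow[ru, "i"'] & & \MM(a')=k \arrow[lu, "i'"]
\end{tikzcd}
\]
Let $i(1)=(1,0)$, $j(x,y)=y$, $i'(1)=(1,1)$ and $j'(x,y)=x-y$.
Looking only at the left half, we might choose the basis $(1,0),(0,1)$ at $b$.
It fails on the right, since neither vector spans $\im i'$.
If we know the flag $0\subset\im i'\subset k^2$ in advance, we lift $1\in\MM(c)$ to $(1,1)$ instead of $(0,1)$.
The basis $(1,0),(1,1)$ suits both halves and exhibits the strings $(a,b,c')$ and $(c,b,a')$.
\qedex
\end{example}

In general, one flag at each node records all that the future requires of the basis there.
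The two arrows of a split might be expected to impose two separate flags.
However, their composition is zero, so one chain of subspaces ends below the place where the other begins, and the two fit into a single flag.

\section{Preliminaries}\label{sec:prelim}

All vector spaces are finite dimensional over an arbitrary field $k$, and $\subset$ allows equality.

\subsection{Flags and matchings}
A \emph{flag} in a vector space $V$ is a chain of subspaces $0=F_0\subset F_1\subset\dots\subset F_n=V$ with $\dim F_r=r$.
Every chain of subspaces can be refined to a flag.
Choosing one vector from each set $F_r\setminus F_{r-1}$ always produces a basis of $V$, and we call such a basis \emph{adapted} to the flag.

A linear map between spaces with chosen bases is a \emph{matching} if it sends each basis vector to zero or to a basis vector, and no two basis vectors have the same nonzero image.

\subsection{Layered modules and strings}
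A \emph{representation} $\MM$ of a finite quiver assigns a vector space $\MM(a)$ to each node $a$ and a linear map $\MM(a)\to\MM(b)$ to each arrow $a\to b$.

\begin{definition}[Layered module]\label{def:layered}
Suppose that the nodes are partitioned into \emph{columns} $0,1,\dots,m$.
We call $\MM$ a \emph{layered module} if:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} arrows join only nodes in consecutive columns, and any two nodes are joined by at most one arrow;
\item\label{L2} for each node and each neighboring column, at most one arrow enters the node from that column and at most one leaves the node for that column;
\item\label{L3} if $a\to b\to c$ are arrows and $a,c$ lie in the same column, then the composition $\MM(a)\to\MM(b)\to\MM(c)$ is zero.
\end{enumerate}
\end{definition}

A \emph{string} is a nonempty sequence of nodes $u=(a_s,a_{s+1},\dots,a_t)$ such that $a_i$ lies in column $i$ and consecutive nodes are joined by an arrow in either direction.
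The \emph{string module} $\Str_u$ has $k$ at the nodes of $u$, identity maps on the arrows between them, and zero elsewhere.

\begin{remark}
In~\cite[Section~6.2]{DLS}, a string is a walk, taken up to reversal, that never immediately retraces an arrow and avoids the zero relations~\ref{L3} and their reverses.
The definitions agree.
Indeed, by~\ref{L2}, a walk that returns to the previous column along a different arrow traverses such a relation or its reverse, whereas a walk that never turns back traverses none.
\end{remark}

\section{Transition Diagram}\label{sec:diagram}

We recall what we need of the construction in~\cite[Sections~5.1--5.3]{DLS}.
Its input is a finite sequence of multivector fields with block decompositions on a finite topological space.
Each step is a \emph{coarsening} or a \emph{refinement}, and every block on the finer side lies in exactly one block on the coarser side.
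Steps are subdivided until each coarser block contains at most two finer blocks.

The nodes of a transition diagram are index pairs arranged in columns, and its arrows are inclusions.
By construction, the part between two consecutive columns is a disjoint union of pieces of three kinds:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} An \emph{AR-split} (attractor-repeller split), for a block containing two finer blocks:
\[
(N_1,N_0)\overset{i}{\hookrightarrow}(N_2,N_0)\overset{j}{\hookrightarrow}(N_2,N_1),
\qquad N_0\subset N_1\subset N_2 .
\]
The middle pair lies in the coarser column and the outer pairs in the finer one.
\item\label{T2} A single inclusion. It is either an equality, for a block containing one finer block, or a link of the \emph{connecting sequence} that joins two index pairs of the same isolated invariant set.
\item\label{T3} An isolated node, for a block containing no finer block.
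\end{enumerate}
The \emph{Conley-Morse persistence module} is obtained by applying relative homology with coefficients in $k$.
We may take a single degree $d$ or the direct sum over all degrees.
The next observation is also the starting point of~\cite[Section~7]{DLS}.

\begin{proposition}\label{prop:layered}
Every Conley-Morse persistence module is layered.
\end{proposition}
\begin{proof}
Conditions~\ref{L1} and~\ref{L2} can be read off the list of pieces.
The only paths $a\to b\to c$ with $a,c$ in one column are the AR-splits.
For these, $j\circ i$ factors through the pair $(N_1,N_1)$, whose homology is zero.
\end{proof}

\begin{remark}
In~\cite{DLS} the module is indexed by the poset generated by the arrows, and the quiver is the Hasse diagram of that poset.
This changes nothing.
All structure maps are compositions of arrows, so submodules and isomorphisms are the same.
An arrow missing from the Hasse diagram is the composition of a longer path between consecutive columns.
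Such a path turns back somewhere, so the arrow acts as zero by~\ref{L3}, and no string summand uses it.
\end{remark}

\section{Conley-Morse Persistence Barcode}\label{sec:barcode}

\subsection{The decomposition theorem}

\begin{theorem}\label{thm:main}
Every layered module $\MM$, and in particular every Conley-Morse persistence module, is isomorphic to $\bigoplus_{u\in S}\Str_u$ for a unique finite multiset $S$ of strings.
\end{theorem}

The multiset $S$ is the \emph{barcode} of $\MM$.
We prepare the proof with a lemma that treats one node and a proposition that applies it column by column.

\begin{lemma}[Extension lemma]\label{lem:extension}
Let $U\xrightarrow{f}V\xrightarrow{g}W$ be linear maps with $gf=0$, and let $F_0\subset\dots\subset F_n$ be a flag in $V$.
Suppose that $U$ has a basis adapted to a flag containing all the subspaces $f^{-1}(F_r)$, and that $W$ has a basis adapted to a flag containing all the subspaces $g(F_r)$.
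Then $V$ has a basis adapted to $(F_r)$ for which $f$ and $g$ are matchings.
\end{lemma}
\begin{proof}
Passing from $F_{r-1}$ to $F_r$ raises the dimension of the preimage under $f$, and of the image under $g$, by at most one.
Whenever the dimension rises, the two subspaces are consecutive members of the flag in $U$ or $W$, so exactly one basis vector lies in the larger and not in the smaller.
For each $r=1,\dots,n$, choose $v_r$ in $D_r\coloneqq F_r\setminus F_{r-1}$ by the first rule that applies.
\begin{enumerate}
\item If $D_r$ meets $\im f$, then exactly one basis vector $x$ of $U$ has $f(x)\in D_r$. Put $v_r\coloneqq f(x)$.
\item If $D_r$ meets $\ker g$, let $v_r$ be any vector of $D_r\cap\ker g$.
\item Otherwise $F_r\cap\ker g\subset F_{r-1}$, so $\dim g(F_r)=\dim g(F_{r-1})+1$.
Let $v_r\in F_r$ be a preimage of the basis vector of $W$ in $g(F_r)\setminus g(F_{r-1})$. Then $v_r\in D_r$.
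\end{enumerate}
The vectors $v_r$ form an adapted basis.
If $x$ is a basis vector of $U$ and $f(x)\neq0$, then $f(x)$ lies in some $D_r$, and $x$ is the unique vector used in rule~(1) for that $r$.
Hence $f$ is a matching.
The map $g$ kills the vectors chosen by rules~(1) and~(2).
It sends those chosen by rule~(3) to basis vectors, which are distinct because the sets $g(F_r)\setminus g(F_{r-1})$ are disjoint.
Hence $g$ is a matching.
\end{proof}

\begin{proposition}\label{prop:bases}
Let $\MM$ be a layered module with a flag prescribed at each node of the last column.
Then the spaces $\MM(a)$ have bases, adapted to the prescribed flags, for which all arrows are matchings.
\end{proposition}
\begin{proof}
We use induction on the index $m$ of the last column.
For $m=0$ there are no arrows, so let $m>0$.
Throughout, we replace a missing arrow by a map from or to the zero space.

For a node $a$ in column $m-1$, let $V'\xrightarrow{g}\MM(a)\xrightarrow{f}V$ be its maps from and to column $m$, which are unique by~\ref{L2}.
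Let $(F'_r)$ and $(F_r)$ be the flags prescribed in $V'$ and $V$.
By~\ref{L3} we have $g(V')\subset\ker f=f^{-1}(F_0)$, so
\begin{equation}\label{eq:chain}
g(F'_0)\subset g(F'_1)\subset\dots\subset g(V')\ \subset\ f^{-1}(F_0)\subset f^{-1}(F_1)\subset\dots\subset f^{-1}(V)
\end{equation}
is a chain in $\MM(a)$.
Refine it to a flag.
The induction hypothesis, applied with these flags, provides bases in columns $0,\dots,m-1$.

For a node $b$ in column $m$, let $U\to\MM(b)\to W$ be its maps from and to column $m-1$.
Their composition is zero by~\ref{L3}.
By~\eqref{eq:chain}, the flag in $U$ contains the preimages of the flag at $b$, and the flag in $W$ contains its images.
Lemma~\ref{lem:extension} therefore gives an adapted basis at $b$ for which both maps are matchings.
Every arrow between the last two columns is treated in this way at its endpoint in column $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
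\emph{Existence.}
Apply Proposition~\ref{prop:bases} with any flags.
Form a graph on the basis vectors of all nodes by joining each vector to its nonzero images under arrows.
A basis vector has at most one neighbor in each adjacent column.
Indeed, by~\ref{L2} and the matching property, it has at most one along the incoming arrow and at most one along the outgoing arrow, and~\ref{L3} forbids having both.
Hence each connected component is a path with one vector in each of a range of consecutive columns, and its nodes form a string $u$.
The component spans a submodule isomorphic to $\Str_u$.
Since the components partition the bases, $\MM$ is the direct sum of these submodules.

\emph{Uniqueness.}
Fix a string $w=(a_s,\dots,a_t)$.
A \emph{section} along $w$ is a tuple $(x_s,\dots,x_t)$, with $x_i\in\MM(a_i)$, such that each arrow of $w$ maps the entry at its source to the entry at its target.
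Put
\[
\rho_w(\MM)\coloneqq\dim\{x_s\mid x\text{ is a section}\}-\dim\{x_s\mid x\text{ is a section with }x_t=0\}.
\]
This number is invariant under isomorphisms and additive over direct sums.
If $u$ contains $w$, the sections of $\Str_u$ are the constant tuples, so $\rho_w(\Str_u)=1$.
Otherwise $\Str_u(a_i)=0$ for some $i$.
Then replacing the entries after $x_i=0$ by zeros turns any section into one with the same $x_s$ and with $x_t=0$, so $\rho_w(\Str_u)=0$.

Thus, in any decomposition, $\rho_w(\MM)$ counts the strings that contain $w$.
The multiplicity of $w$ is $\rho_w(\MM)$ minus the multiplicities of the longer strings containing $w$.
By descending induction on length, it depends only on $\MM$.
\end{proof}

\subsection{Births and deaths}
The same bases give the properties of the barcode listed in~\cite[Theorem~7.8]{DLS}.
Only here do we need facts from Conley theory.
First, an inclusion between index pairs of the same isolated invariant set induces an isomorphism in homology~\cite[Theorem~28]{DLMS}.
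Second, isolated invariant sets related by continuation have isomorphic Conley indices~\cite[Theorem~22]{DLMS}.

\begin{corollary}\label{cor:properties}
The barcodes of a Conley-Morse persistence module, taken in all homology degrees, have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} No string visits a column twice.
\item\label{it:b} No string is born in a coarsening step, and none dies in a refinement step.
\item\label{it:c} The strings that die in a coarsening step can be grouped in pairs whose degrees differ by one. The same holds for the strings born in a refinement step. In particular, their number is even.
\end{enumerate}
\end{corollary}
\begin{proof}
Property~\ref{it:a} holds for all strings.
For the rest, take bases as in Proposition~\ref{prop:bases} in each degree.
Births and deaths correspond to basis vectors with no neighbor in the previous or the next column, respectively.

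Pieces~\ref{T2} induce isomorphisms and so produce no such vectors.
A block of kind~\ref{T3} is disjoint from all finer blocks, so it contains no essential solution of the finer field.
Its invariant part thus continues to the empty set, and the node carries the zero space.

It remains to consider an AR-split and the exact sequence of its triple,
\[
\cdots\to H_d(N_1,N_0)\xrightarrow{i^d}H_d(N_2,N_0)\xrightarrow{j^d}H_d(N_2,N_1)\to H_{d-1}(N_1,N_0)\to\cdots.
\]
A basis vector of $H_d(N_2,N_0)$ either has a nonzero image under $j^d$ or lies in $\ker j^d=\im i^d$.
In the latter case it is the image of a basis vector, because $i^d$ is a matching.
So it always has a neighbor in the finer column, which proves~\ref{it:b}.
The basis vectors of $H_{d-1}(N_1,N_0)$ and of $H_d(N_2,N_1)$ with no neighbor in the coarser column number $\dim\ker i^{d-1}$ and $\dim\coker j^d$, respectively.
These numbers are equal by exactness, which proves~\ref{it:c}.
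\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} uses only conditions~\ref{L1}--\ref{L3}.
It therefore covers every transition diagram, whatever choices are made in its construction, and any other diagram of vector spaces of the same shape.
With one node per column, it proves the interval decomposition of finite zigzag modules.

The columns are what make the general classification unnecessary.
They provide an order for the induction, so no constraint can return to the node it came from, and bands never have to be considered.
For the same reason, the argument does not extend as it stands to arbitrary gentle algebras.

Finally, the pairing in Corollary~\ref{cor:properties}\ref{it:c} is obtained by counting, as it is in~\cite{DLS}.
We do not address the questions raised in~\cite[Section~9]{DLS} of whether a canonical pairing exists and how the barcode depends on the choices in the transition diagram.

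\end{document}
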